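\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathsf M}
\newcommand{\bM}{\overline{\mathsf M}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Einstein relation for a tracer in a general reversible environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We prove the Einstein relation for a uniformly elliptic tracer on
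$\Z^d$, $d\ge1$, coupled to an arbitrary reversible spin system with bounded
finite-range rates and a strongly mixing Gibbs measure (see
Theorem~\ref{ER}). Nothing is assumed about relaxation in time. The environment
may be conservative, kinetically constrained, non-ergodic or frozen, and the
tracer may act back on it. We show that under a small bias $\lambda$, the
empirical velocity is within $o(\lambda)$ of the value predicted by the
diffusivity, except with probability exponentially small in $\lambda^2t$. This
is a special case of a linear response formula for all local currents (see
Theorem~\ref{main}), which also gives the convergence of the steady states to
equilibrium. The proof uses no regeneration times. It rests on an entropy bound
for half-spaces that follow the tracer.

\section{Introduction}

We study a particle, called the tracer, which walks on $\Z^d$, $d\ge1$, through
an evolving environment. Let $S$ be a finite set and $S'$ a standard Borel
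space. An \emph{environment} is an element
$\eta=(\sigma_y,\omega_y)_{y\in\Z^d}$ of $\Omega=(S\times S')^{\Z^d}$. The
\emph{spins} $\sigma_y$ will change in time, while the \emph{marks} $\omega_y$
describe frozen disorder. Write $(\tau_z\eta)_y=\eta_{y+z}$. Distances in $\Z^d$
refer to the maximum norm. Fix $R\in\mathbb N$ and put $B=\{-R,\dots,R\}^d$ and
$2B=B+B$. A function is \emph{local} if it is bounded, measurable and depends on
finitely many sites.

Let $\mu$ be a probability measure on $\Omega$ under which the marks are iid
and independent of the spins, and the spins have a Gibbs distribution for a
real-valued, translation invariant interaction of range at most $R$. The
interaction of the tracer with its surroundings is a local function $W$,
normalized so that
\[
\nu=e^{-W}\mu
\]
is a probability measure.

Fix a unit vector $\ell\in\R^d$ and a bias $\lambda\in[0,1]$. The position
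$X_t$ of the tracer and the \emph{environment seen from the tracer} $\eta_t$
evolve by two kinds of transitions.
\begin{itemize}
\item \emph{Jumps.} For each of the $2d$ unit vectors $z\in\Z^d$, at rate
$c_z(\eta)e^{\lambda\ell\cdot z}$, the pair $(X,\eta)$ becomes
$(X+z,\tau_z\eta)$.
\item \emph{Updates.} For each $y\in\Z^d$ and $\xi\in S^{y+B}$, at rate
$k_y(\eta,\xi)$, the spins in $y+B$ are replaced by $\xi$. The new environment
is denoted by $\eta^{y,\xi}$.
\end{itemize}
Since $y$ is measured from the tracer, the dependence of $k_y$ on $y$ describes
the action of the tracer on the environment. A \emph{move} is an environment
$\eta$ together with one of these transitions. We write $\eta'$ for its outcome
and $z$ for its displacement, with $z=0$ for updates, and we set
$\zeta=\ell\cdot z$. For a function $g$ on $\Omega$, let
$\nabla g=g(\eta')-g(\eta)$. The \emph{reversal} of a move is the transition of
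the same kind (for an update, at the same site) that leads from $\eta'$ back to
$\eta$. Let $\M$ be the $\sigma$-finite measure on moves given by
$\nu(\mathrm d\eta)$ times the rate at $\lambda=0$. Our assumptions are the
following, for some $\kappa\ge1$.
\begin{itemize}
\item[(i)] \emph{Locality.} $W$ and $c_z$ depend only on the sites of $B$, and
$k_y(\cdot,\xi)$ only on those of $y+B$. Moreover $0\le k_y\le\kappa$.
\item[(ii)] \emph{Ellipticity of the tracer.} $\kappa^{-1}\le c_z\le\kappa$.
\item[(iii)] \emph{Detailed balance.} $\M$ is invariant under reversal.
\item[(iv)] \emph{Strong spatial mixing.} There are $C,c>0$ with the following
property. If $\Delta\subset\Lambda$ are finite, and two boundary conditions for
$\Lambda$ differ only at $x\notin\Lambda$, then the marginals on $\Delta$ of the
two Gibbs measures in $\Lambda$ are at total variation distance at most
$C|\Delta|e^{-c\operatorname{dist}(x,\Delta)}$.
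\end{itemize}
Condition (iv) is the complete analyticity of \citet{DS87}. It concerns the
equilibrium measure only. It holds for product measures, at high temperature,
and for every finite-range interaction in $d=1$. By \citet{DSS23} it holds for
the nearest-neighbor Ising ferromagnet at every $\beta<\beta_c$ and every
external field.

By (i), the process is well defined through the usual graphical construction.
We denote by $\PP_\lambda$ its law when $X_0=0$ and $\eta_0$ has law $\nu$.
Define the symmetric matrix $\Sigma$ by
\begin{equation}\label{Sigma}
e\cdot\Sigma e=\inf_{g\text{ local}}\int(e\cdot z+\nabla g)^2\dd\M,
\qquad e\in\R^d .
\end{equation}
It is positive definite, by (ii), Jensen's inequality and
$\mu(g\circ\tau_z-g)=0$. By the theory of \citet{KV86} and \citet{DFGW89},
under $\PP_0$ the rescaled tracer converges to a Brownian motion with covariance
$\Sigma$.\footnote{The infimum may be restricted to local functions because
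these form a core. This is \citet[Theorem I.3.9]{Lig85} with the marks frozen,
the jumps being a bounded perturbation. Our proofs use only \eqref{Sigma}.} The
Einstein relation asserts that the same matrix governs the response to the bias.

\begin{thm}[Einstein relation]\label{ER}
Assume (i)--(iv). For every $\eps>0$ there are $\delta,\lambda_0>0$ such that
for all $0<\lambda<\lambda_0$ and $t\ge\lambda^{-3}$,
\begin{equation}\label{ERbound}
\PP_\lambda\Big(\Big|\frac{X_t}{t}-\lambda\Sigma\ell\Big|>\eps\lambda\Big)
\le e^{-\delta\lambda^2t}.
\end{equation}
In particular, for $0<\lambda<\lambda_0$,
\begin{equation}\label{ERas}
\limsup_{t\to\infty}\Big|\frac1\lambda\,\frac{X_t}{t}-\Sigma\ell\Big|\le\eps
\qquad\PP_\lambda\text{-a.s.}
\end{equation}
\end{thm}

The order $\lambda^2t$ of the exponent is optimal, since doubling the bias
costs a relative entropy of that order. Here are some examples.
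\begin{itemize}
\item[(a)] Take $k_y=0$, $W=0$, and let the marks be uniformly elliptic
conductances. This is the random conductance model. Its jump chain is the walk
of \citet{GGN17}.
\item[(b)] Let the conductances be positive local functions of the symmetric
exclusion process, of the Kob--Andersen lattice gas, or of any finite-range
kinetically constrained spin model, at any density and in any dimension.
\item[(c)] Let the spins follow Glauber or Kawasaki dynamics for the Ising model
with $\beta<\beta_c$, and let the tracer attract or repel nearby spins through
an arbitrary local potential $W$.
\end{itemize}

The Einstein relation is expected to hold for reversible diffusive motions in
general; see the introduction of \citet{GGN17}, which is our starting point. In
the regime where $\lambda^2t$ stays bounded, a general statement was proved by
\citet{LR94}. When $t\to\infty$ comes first, the driven system has time to leave
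equilibrium, and the known results depend on the structure of each model. For
static environments we refer to \citet{KO05a}, \citet{GMP12}, \citet{GGN17} and
\citet{MP18}, and to \citet{BX26} for a rate of convergence. These works use
regeneration times. For evolving environments, \citet{KO05b} and \citet{ABF18}
assume a spectral gap, and \citet{AGSS24} treat dynamical percolation, where
edges are refreshed independently. Without a gap, \citet{AdSV13} consider a
strongly drifting walk on the symmetric exclusion process, and \citet{Lou02}
treats a tagged particle of that process in $d\ge3$, using transience.
\citet{Lou05} and \citet{CS26} show that the relation can fail without
reversibility. We know of no earlier result of this kind that needs no
information on how an evolving environment relaxes.

Three things are not proved here. We do not show that $X_t/t$ converges for
fixed $\lambda$; the bound \eqref{ERas} applies to all its limit points.
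Condition (ii) excludes tracers with a hard core, so the theorem does not
contain the result of \citet{Lou02}. Condition (iv) excludes critical points and
phase coexistence.

The displacement is one of many currents whose response can be computed. A
\emph{current} is a function $\alpha$ of moves which changes sign under
reversal. It is \emph{local} if it is bounded, depends on finitely many sites,
and vanishes on the updates at all but finitely many $y$. Let $A_t(\alpha)$ be
the sum of $\alpha$ over the moves made up to time $t$. For instance,
$A_t(e\cdot z)=e\cdot X_t$. Local currents are dense in the Hilbert space of
currents in $L^2(\M)$, whose scalar product we write $\langle\cdot,\cdot\rangle$.
Let $\G$ be the closure of $\{\nabla g:g\text{ local}\}$ in this space, and let
$\theta$ be the orthogonal projection of $\zeta$ onto $\G^\perp$. Polarizing
\eqref{Sigma} gives
\begin{equation}\label{theta}
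\langle e\cdot z,\theta\rangle=e\cdot\Sigma\ell,\qquad
\Gamma:=\langle\zeta,\theta\rangle=\inf_{g\text{ local}}\|\zeta+\nabla g\|^2>0 .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Assume (i)--(iv). Let $\alpha$ be a local current and $h$ a local function. For
every $\eps>0$ there are $\delta,\lambda_0>0$ such that for all
$0<\lambda<\lambda_0$ and $t\ge\lambda^{-3}$,
\[
\PP_\lambda\Big(\Big|\frac{A_t(\alpha)}{\lambda t}-\langle\alpha,\theta\rangle\Big|>\eps
\ \text{ or }\
\Big|\frac1t\int_0^th(\eta_v)\dd v-\nu(h)\Big|>\eps\Big)\le e^{-\delta\lambda^2t}.
\]
\end{thm}

Let $Q_{\lambda,t}h=t^{-1}\int_0^t\EE_\lambda h(\eta_v)\dd v$. The limit points
of $Q_{\lambda,t}$ as $t\to\infty$ are the \emph{steady states}. For a local
current $\alpha$, let $\dv\alpha(\eta)$ be the sum, over all moves out of $\eta$,
of $\alpha$ times the rate at $\lambda=0$.

\begin{cor}\label{steady}
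For every local function $h$ and every local current $\alpha$,
\[
\lim_{\lambda\to0}\limsup_{t\to\infty}|Q_{\lambda,t}h-\nu(h)|=0,\qquad
\lim_{\lambda\to0}\limsup_{t\to\infty}
\Big|\frac{Q_{\lambda,t}(\dv\alpha)}{\lambda}-\langle\alpha,\theta-\zeta\rangle\Big|=0 .
\]
\end{cor}

The second statement is the counterpart, for observables in divergence form, of
the first order expansions of static steady states in \citet{GGN17} and
\citet{MP18}.

We will deduce Theorem~\ref{main} from a statement about conditioned processes.
The \emph{$N$-truncated process} is obtained by suppressing the updates at sites
$y$ at distance more than $N$ from the origin. It satisfies (i)--(iv), and its
total rate is bounded.

\begin{thm}\label{seq}
Let $\lambda_n\downarrow0$, $t_n\ge\lambda_n^{-3}$ and $N_n\ge5/\lambda_n$. Let
$\PP^n$ be the law of the $N_n$-truncated process with bias $\lambda_n$, and let
$E_n$ be events determined by its path up to time $t_n$, such that
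\[
H_n:=-\log\PP^n(E_n)=o(\lambda_n^2t_n).
\]
Then, for every local current $\alpha$ and local function $h$,
\[
\EE^n\Big[\frac{A_{t_n}(\alpha)}{\lambda_nt_n}\,\Big|\,E_n\Big]\to\langle\alpha,\theta\rangle,
\qquad
\EE^n\Big[\frac1{t_n}\int_0^{t_n}h(\eta_v)\dd v\,\Big|\,E_n\Big]\to\nu(h).
\]
\end{thm}

The idea is that the tracer outruns whatever disturbance it creates. The bias
supplies free energy at rate of order $\lambda^2$. Dragging a disturbance of
relative entropy $I$ at speed of order $\lambda$ dissipates free energy at rate
of order $\lambda^2I$ at least, whatever the dynamics. Hence $I$ should stay
bounded near the tracer. To make this precise we let a hyperplane follow the
tracer, always moving forward, and we study the entropy ahead of it. We do not
know in advance that the two stay together. This comes at the end, from an
energy balance.

We borrow several classical ideas. The control of the Dirichlet form by the work
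of the force is used in this context by \citet{Lou02}. Bounding the flux of
entropy through a boundary by the Dirichlet form and an entropy increment goes
back to \citet{HS77}; see also \citet{Fri90}. Averaging over boxes in order to
show that a limiting current is a gradient comes from the non-gradient method of
\citet{Var93}.

Section~\ref{sec:ap} states two estimates on the Gibbs measure, which are proved
in Section~\ref{sec:proofs}. Section~\ref{sec:fol} introduces the moving
hyperplane and bounds the dissipation. Section~\ref{sec:ent} contains the
entropy bound. In Section~\ref{sec:cur} we identify the limiting currents, and
in Section~\ref{sec:end} we prove the theorems.

\section{A-priori estimates}\label{sec:ap}

Constants $c,C>0$ may change from line to line. They may depend on the model and
on fixed test functions, but never on $\lambda$, $t$ or $N$. We write
$\|\cdot\|_*$ and $\|\cdot\|_y$ for the $L^2(\M)$-norms restricted to the jumps
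and to the updates at $y$. Condition (iv) implies that the Gibbs measure is
unique, so $\mu$ is invariant and ergodic under shifts.

For $U\subset\Z^d$, let $\F_U$ be generated by the spins in $U$ and the marks
within distance $2R$ of $U$. In this section $F$ is a measurable function on
$\Omega$, bounded above and bounded away from zero. Put
\[
F^U=\mu(F\mid\F_U),\qquad \Ent F=\mu(F\log F)-\mu(F)\log\mu(F).
\]
Then $F^U\circ\tau_z=(F\circ\tau_z)^{U+z}$, and for $U\subset V$ we have
$\Ent F^V-\Ent F^U=\mu(F\log(F^V/F^U))\ge0$. We will often use the conditional
triangle inequality
\begin{equation}\label{tri}
\big(\sqrt{\mu(F\mid\F)}-\sqrt{\mu(G\mid\F)}\big)^2
\le\mu\big((\sqrt F-\sqrt G)^2\mid\F\big).
\end{equation}
Finally, let $U^+$ be the set of sites within distance $3R$ of $U$, and let
\[
\partial U=\{y:(y+B)\cap U\ne\emptyset,\ y+2B\not\subset U\}.
\]

\begin{lem}[Boundary terms are controlled by an entropy increment]\label{bdry}
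There are numbers $b_y(F,U)\ge0$, equal to zero for $y\notin\partial U$, such
that
\begin{gather}
\big\|\nabla\sqrt{F^U}\big\|_y+\big\|\sqrt{F/F^U}\,\nabla\sqrt{F^U}\big\|_y
\le C\big(\|\nabla\sqrt F\|_y+b_y(F,U)\big),\label{bdry1}\\
\sum_yb_y(F,U)^2\le C\big(\Ent F^{U^+}-\Ent F^U\big).\label{bdry2}
\end{gather}
Here $F/F^U$ is evaluated at the starting point of the move, and $C$ does not
depend on $F$, $U$ or $y$.
\end{lem}

\begin{lem}[Entropy in a cube]\label{cube}
Let $\Lambda_L=\{-5L,\dots,5L\}^d$. If $L$ is large enough,
$U_0\cup\Lambda_L\subset U_1$ and $\operatorname{dist}(U_0,\Lambda_L)\ge L$, then
\[
\Ent F^{\Lambda_L}\le\Ent F^{U_1}-\Ent F^{U_0}+\mu(F)\log2 .
\]
\end{lem}

\section{The follower}\label{sec:fol}

From here until the end of the proof of Theorem~\ref{seq} we work in the setting
of that theorem. We mostly drop the index $n$, limits refer to $n\to\infty$, and
$n$ is assumed large.

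\subsection{Construction}

Set
\begin{equation}\label{consts}
c_1=(d\kappa)^{-1}e^{-2\|W\|_\infty},\qquad C_1=2\kappa .
\end{equation}
Fix a smooth function $\psi:\R\to(0,\infty)$ with
\begin{equation}\label{psi}
\psi=\tfrac12c_1e^{-\|W\|_\infty}\text{ on }(-\infty,-1],\qquad
\psi=2C_1e^{\|W\|_\infty}\text{ on }[1,\infty).
\end{equation}
We add a real variable $s$ to the process. Initially it is independent of
everything else, with density $\varrho(s)$ proportional to $(1+s^2)^{-2}$. Each
move changes $s$ into $s+\lambda\zeta$. In addition, $s$ decreases by $\lambda$
at rate $\lambda\psi(s)e^{W(\eta)}$, using independent randomness. These steps
have the generator
\[
\A\Phi(s,\eta)=\lambda\psi(s)e^{W(\eta)}\big(\Phi(s-\lambda,\eta)-\Phi(s,\eta)\big).
\]
Thus $s/\lambda$ is the lead of the tracer over a hyperplane orthogonal to
$\ell$, which advances by unit steps. We call the hyperplane the
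\emph{follower}. It has no influence on $(X,\eta)$. Derivatives in $s$ are
denoted by a dot.

Let $\hE$ be the expectation for the extended process conditioned on $E_n$. Let
$\bar f$ be the density, with respect to $\mathrm ds\,\nu(\mathrm d\eta)$, of the
conditioned law of $(s_v,\eta_v)$ averaged over $v\in[0,t]$. We regularize it by
setting
\[
f=\bar f+\varrho/t .
\]
The generator $\mathcal L$ of $(s,\eta)$ has bounded rates, and its adjoint
$\mathcal L^*$ with respect to $\mathrm ds\,\nu(\mathrm d\eta)$ is a bounded
operator for the norm $\sup|\cdot|/\varrho$. Hence $f/\varrho$ is bounded for
each $n$. Also $f\ge\varrho/t$. These two bounds justify all the integrals below.
By (iii), the updates do not contribute to $\mathcal L^*\varrho$, so
$|\mathcal L^*\varrho|\le C\varrho$ uniformly in $n$.

A move now also records the initial value of $s$. For a function $\Phi(s,\eta)$
we write $\Phi'=\Phi(s+\lambda\zeta,\eta')$ and $\nabla\Phi=\Phi'-\Phi$. Let
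$\bM$ be the product of $\mathrm ds$ and the restriction of $\M$ to the moves of
the truncated process. It is invariant under reversal. Put
\[
a=e^{\lambda\zeta}f,\qquad a'=e^{-\lambda\zeta}f',\qquad j=\frac{a-a'}{2\lambda}.
\]
Reversal exchanges $a$ and $a'$. We define three measures on $\R$, which record
the mass, the dissipation and the current of the tracer:
\begin{gather*}
w_n(\chi)=\iint\chi f\dd\nu\dd s,\qquad
D_n(\chi)=\lambda^{-2}\int\chi\,(\sqrt a-\sqrt{a'})^2\dd\bM,\\
J_n(\chi)=\int\chi\,\zeta j\dd\bM .
\end{gather*}
For $\chi=\chi(s)\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big(\int\chi\,|\alpha j|\dd\bM\Big)^2
\le D_n(\chi)\int\chi\,\alpha^2\,\frac{a+a'}2\dd\bM .
\end{equation}

\subsection{Approximate stationarity}

\begin{lem}\label{stat}
\begin{itemize}
\item[(a)] Let $\alpha_n$ be currents, possibly depending on $s$, which are
uniformly bounded and vanish on the updates outside a fixed finite set of sites.
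Then
\[
\hE A_t(\alpha_n)/(\lambda t)=\int\alpha_nj\dd\bM+o(1).
\]
\item[(b)] Suppose that $\Phi-\log\varrho$ is bounded, $\Phi\ge\log(\varrho/t)$
and $\iint e^\Phi\dd\nu\dd s\le C$. Then for $0<\eps\le1/2$,
\begin{equation}\label{DV}
\iint f\,\A\Phi\dd\nu\dd s+\frac1\eps\int a\,(e^{\eps\nabla\Phi}-1)\dd\bM
\ge-C\,\frac{H+\log t}{\eps t}.
\end{equation}
\end{itemize}
\end{lem}

Note that $(H+\log t)/t=o(\lambda^2)$.

\begin{proof}
Let $\Delta$ be a bounded function of moves, and let $A_t(\Delta)$ be its sum
along the path. The associated exponential martingale has mean one, so its
$\hE$-mean is at most $e^H$. By Jensen's inequality,
\begin{equation}\label{expm}
\hE A_t(\Delta)\le H+t\int\bar f\,e^{\lambda\zeta}(e^\Delta-1)\dd\bM .
\end{equation}
Take $\Delta=\pm\eps\lambda\alpha_n$ and use
$\int a\alpha_n\dd\bM=\lambda\int j\alpha_n\dd\bM$. This bounds the error in (a)
by $H/(\eps\lambda^2t)+C\eps+C/(\lambda t)$. As $\eps$ is arbitrary, (a) follows.

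The event $E_n$ does not involve $s_0$ or the randomness of the follower.
Conditioning first on the whole path of $(X,\eta)$, we obtain
\begin{equation}\label{dynkin}
\hE\big[\Phi(s_t,\eta_t)-\Phi(s_0,\eta_0)\big]
=\hE A_t(\nabla\Phi)+t\iint\bar f\,\A\Phi\dd\nu\dd s
\end{equation}
for every $\Phi$ with bounded increments. The left side of \eqref{DV} is linear
in $f$ for fixed $\Phi$; call it $\mathcal I(f)$. By \eqref{expm} with
$\Delta=\eps\nabla\Phi$, the right side of \eqref{dynkin} is at most
$H/\eps+t\,\mathcal I(\bar f)$.

We now bound the left side of \eqref{dynkin}. Applying \eqref{expm} to the
indicator of the jumps gives $\hE|s_t|\le Ct$. Therefore
$\hE\Phi(s_t,\eta_t)\ge\hE\log(\varrho(s_t)/t)\ge-C\log t$. Since $\varrho\le1$,
Jensen's inequality gives
\[
\hE\Phi(s_0,\eta_0)\le\log\hE\big[e^{\Phi(s_0,\eta_0)}/\varrho(s_0)\big]\le H+C .
\]
Finally, $(e^{\eps x}-1)/\eps\ge x$ implies
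\[
\mathcal I(\varrho)\ge\iint(\mathcal L^*\varrho)\Phi\dd\nu\dd s
\ge-C\iint\varrho|\Phi|\dd\nu\dd s\ge-C\log t .
\]
Since $\mathcal I(f)=\mathcal I(\bar f)+\mathcal I(\varrho)/t$, this proves (b).
\end{proof}

\begin{lem}[Energy balance]\label{energy}
We have $D_n(1)\le C$ and $\int(\nabla\sqrt f)^2\dd\bM\le C\lambda^2$. Moreover,
\begin{equation}\label{balance}
D_n(1)\le J_n(1)+\frac12\iint\dot\psi f\dd\mu\dd s+o(1).
\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{DV} with $\Phi=\log f$ and
$\eps=((H+\log t)/(\lambda^2t))^{1/2}$, which tends to zero. By $\log x\le x-1$,
the first term of \eqref{DV} is at most
\[
\lambda\iint\big(\psi(s+\lambda)-\psi(s)\big)f\dd\mu\dd s
=\lambda^2\iint\dot\psi f\dd\mu\dd s+O(\lambda^3).
\]
Since $ae^{\eps\nabla\Phi}=e^{2\eps\lambda\zeta}a^{1-\eps}a'^\eps$, the second
term equals
\[
\frac1\eps\int(a^{1-\eps}a'^\eps-a)\dd\bM
+\int\frac{e^{2\eps\lambda\zeta}-1}{\eps}\,a^{1-\eps}a'^\eps\dd\bM .
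\]
By reversal, the first summand is
\[
-\frac1{2\eps}\int(a^\eps-a'^\eps)(a^{1-\eps}-a'^{1-\eps})\dd\bM
\le-2(1-\eps)\lambda^2D_n(1).
\]
Here we applied the Cauchy--Schwarz inequality to
$\sqrt a-\sqrt{a'}=\frac12\int_{a'}^ax^{(\eps-1)/2}x^{-\eps/2}\dd x$.

For the second summand, note that
\[
0\le(1-\eps)a+\eps a'-a^{1-\eps}a'^\eps\le(\sqrt a-\sqrt{a'})^2 .
\]
Indeed, this expression and the one with $a,a'$ exchanged are nonnegative, and
their sum is at most $a+a'-2\sqrt{aa'}$. Since
$\int\zeta a\dd\bM=-\int\zeta a'\dd\bM=\lambda J_n(1)$, the second summand is at
most $2(1-2\eps)\lambda^2J_n(1)+C\lambda^3D_n(1)+C\eps\lambda^2$. Altogether,
\[
2(1-\eps-C\lambda)D_n(1)\le2(1-2\eps)J_n(1)+\iint\dot\psi f\dd\mu\dd s+o(1).
\]
By \eqref{CS}, $|J_n(1)|\le C\sqrt{D_n(1)}$. This gives $D_n(1)\le C$, and then
\eqref{balance}. The bound on $\nabla\sqrt f$ follows because $\zeta$ vanishes on
updates.
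\end{proof}

In particular, by \eqref{CS}, $\int|\alpha j|\dd\bM\le C$ for each local current
$\alpha$, and $j$ is bounded in $L^1(\bM)$ on the jumps.

\begin{lem}[Conservation laws]\label{cons}
Let $\chi\in C_c^\infty(\R)$ and let $g$ be local. Let $u:\R\to\R$ be smooth,
with $\ddot u$ compactly supported. Then
\begin{gather}
\int\chi\,(\nabla g)\,j\dd\bM\to0,\label{cons1}\\
J_n(\dot u)-\iint\psi\dot uf\dd\mu\dd s
=\frac{\hE[u(s_t)-u(s_0)]}{\lambda^2t}+o(1).\label{cons2}
\end{gather}
\end{lem}

\begin{proof}
Apply \eqref{dynkin} and Lemma~\ref{stat}(a) to $\Phi=\chi(s)g(\eta)$ and to
$\Phi=u(s)/\lambda$. In the first case $\Phi$ is bounded,
$\A\Phi=O(\lambda^2)$ and $\nabla\Phi=\chi\nabla g+O(\lambda|\zeta|)$. In the
second case $\A\Phi=-\lambda\psi e^W\dot u+O(\lambda^2)$ and
$\nabla\Phi=\zeta\dot u+O(\lambda\zeta^2)$.
\end{proof}

\section{A uniform entropy bound}\label{sec:ent}

For $k\in\Z$, consider the half-space
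\[
V_k(s)=\{y\in\Z^d:\ell\cdot y\ge-s/\lambda-k\}.
\]
In the frame of the lattice, it stays in place during a move and advances with
the follower. Let $f_k(s,\cdot)=f(s,\cdot)^{V_k(s)}$, in a jointly measurable
version, and let
\[
h_k(s)=\Ent f_k(s,\cdot)-\Ent f_{k-1}(s,\cdot)\ge0
\]
be the conditional entropy of the $k$-th layer. The next estimate is the central
step of the paper.

\begin{prop}\label{entropy}
$\displaystyle\sum_{k\in\Z}e^{-\lambda|k|}\int h_k(s)\dd s\le C$.
\end{prop}

\begin{proof}
Let $(p_k)$ be the probability vector proportional to $e^{-\lambda|k|}$, so that
$c\lambda\le p_ke^{\lambda|k|}\le C\lambda$. Set
$\mathfrak h=\sum_kp_k\int h_k\dd s$. This is finite because $f/\varrho$ is
bounded above and below. We must show that $\mathfrak h\le C\lambda$. We apply
\eqref{DV} to
\[
\Phi=\sum_kp_k\log f_k ,
\]
with a small constant $\eps$ to be chosen. The hypotheses on $\Phi$ hold, since
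$e^\Phi\le\sum_kp_kf_k$.

\emph{Step 1: the follower removes entropy.} Since $V_k(s-\lambda)=V_{k-1}(s)$,
the functions $f_k(s-\lambda)$ and $f_{k-1}(s)$ are measurable with respect to
the same $\sigma$-field. Using $\log x\le x-1$, we get
\begin{align*}
\mu\Big(f(s)\log\frac{f_k(s-\lambda)}{f_k(s)}\Big)
&=\mu\Big(f_{k-1}(s)\log\frac{f_k(s-\lambda)}{f_{k-1}(s)}\Big)-h_k(s)\\
&\le\mu(f(s-\lambda))-\mu(f(s))-h_k(s).
\end{align*}
Multiply by $\lambda p_k\psi(s)$, sum over $k$ and integrate. As $\psi$ is
Lipschitz and bounded away from zero,
\begin{equation}\label{gain}
\iint f\,\A\Phi\dd\nu\dd s\le C\lambda^2-c\lambda\mathfrak h .
\end{equation}

\emph{Step 2: the moves supply little entropy.} Put $\Delta=\eps\nabla\Phi$ and
$Y=(e^\Delta-1)_+$. Pairing each move with its reversal,
\begin{align}
\int a(e^\Delta-1)\dd\bM
&=\int_{\{\Delta>0\}}(1-e^{-\Delta})(ae^\Delta-a')\dd\bM\notag\\
&\le\int\big(aY^2+Y(a-a')_+\big)\dd\bM
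\le2\int aY^2\dd\bM+\lambda^2D_n(1).\label{pair}
\end{align}
The last step uses $(a-a')_+\le2\sqrt a\,|\sqrt a-\sqrt{a'}|$. By convexity of
the exponential, $e^\Delta\le1-2\eps+2\eps\sum_kp_k\sqrt{f_k'/f_k}$. Therefore
\begin{equation}\label{Y}
\sqrt a\,Y\le C\eps\sum_kp_k\sqrt{f/f_k}\;|\nabla\sqrt{f_k}| .
\end{equation}

Fix $s$. For a jump $z$ we have $V_k(s+\lambda\zeta)+z=V_k(s)$. Hence, as
functions of $\eta$, $f_k$ and $f_k'$ are the conditional expectations of $f$ and
$f'$ given the same $\sigma$-field $\F_{V_k(s)}$. The weight $c_ze^{-W}$ is
bounded above and below, so \eqref{tri} and \eqref{Y} give
\[
\|\sqrt a\,Y\|_*\le C\eps\|\nabla\sqrt f\|_* .
\]
For the updates at $y$, write $b_{y,k}=b_y(f(s,\cdot),V_k(s))$. By \eqref{bdry1}
and \eqref{Y},
\[
\|\sqrt a\,Y\|_y\le C\eps\Big(\|\nabla\sqrt f\|_y+\sum_kp_kb_{y,k}\Big).
\]
A given $y$ belongs to $\partial V_k(s)$ for at most $C$ values of $k$, and
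$p_k\le C\lambda$. Thus
$(\sum_kp_kb_{y,k})^2\le C\lambda\sum_kp_kb_{y,k}^2$. Moreover
$V_k(s)^+\subset V_{k+k_0}(s)$ with $k_0=\lceil3R\sqrt d\rceil$, so \eqref{bdry2}
gives
\[
\sum_yb_{y,k}^2\le C\big(h_{k+1}(s)+\dots+h_{k+k_0}(s)\big).
\]
We sum over the sites $y$ of the truncated process and integrate over $s$. Using
$p_k\le Cp_{k+i}$ for $i\le k_0$, and Lemma~\ref{energy}, we find
\begin{equation}\label{cost}
\int aY^2\dd\bM\le C\eps^2(\lambda^2+\lambda\mathfrak h).
\end{equation}

\emph{Step 3.} Inserting \eqref{gain}, \eqref{pair} and \eqref{cost} in
\eqref{DV} yields
$c\lambda\mathfrak h\le C\lambda^2/\eps+C\eps\lambda\mathfrak h$, with constants
independent of $\eps$. Choosing $\eps$ small gives $\mathfrak h\le C\lambda$.
\end{proof}

Let $L=\lfloor1/\lambda\rfloor$. For $\chi\in C_c^\infty(\R)$, define
$F_\chi(\eta)=\int\chi(s)f(s,\eta)\dd s$.

\begin{cor}\label{Fchi}
Let $\chi\in C_c^\infty(\R)$ be nonnegative and not identically zero. Then
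$F=F_\chi$ satisfies
\begin{equation}\label{hyp}
\|\nabla\sqrt F\|_*^2+\sum_{|y|_\infty\le N}\|\nabla\sqrt F\|_y^2\le C\lambda^2,
\qquad\Ent F^{\Lambda_L}\le C .
\end{equation}
\end{cor}

\begin{proof}
The triangle inequality in $L^2(\mathrm ds)$ gives
$(\nabla\sqrt{F_\chi})^2\le\int(\nabla\sqrt{\chi f})^2\dd s$. The function
$\sqrt\chi$ is Lipschitz, because $\dot\chi^2\le2\|\ddot\chi\|_\infty\chi$. So the
first bound follows from Lemma~\ref{energy}.

Let $\chi$ be supported in $[-K,K]$ and put
$k_1=\lceil(K+7\sqrt d)/\lambda\rceil$. For $|s|\le K$, Lemma~\ref{cube} applies
with $U_0=V_{-k_1}(s)$ and $U_1=V_{k_1}(s)$. Since $\Ent$ is convex and
homogeneous,
\[
\Ent F_\chi^{\Lambda_L}\le\int\chi(s)\Big(\sum_{|k|\le k_1}h_k(s)+\mu(f(s))\log2\Big)\dd s ,
\]
which is bounded by Proposition~\ref{entropy}.
\end{proof}

\section{Identification of the currents}\label{sec:cur}

\subsection{A compactness lemma}

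\begin{lem}\label{compact}
Let $F=F_n$ be bounded functions, each bounded away from zero, which satisfy
\eqref{hyp} and $\nu(F)\to m<\infty$.
\begin{itemize}
\item[(a)] For every local function $h$, we have $\nu(Fh)\to m\,\nu(h)$.
\item[(b)] Every subsequence has a further subsequence along which, for some
$\gamma\in\G$ and all local currents $\alpha$, we have
$\lambda^{-1}\langle\alpha,\nabla F\rangle\to\langle\alpha,\gamma\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Av$ denote the uniform average over the cubes
$\Lambda=x+\{-r,\dots,r\}^d$ with $x\in\{-L,\dots,L\}^d$ and $2L\le r\le3L$. Call
these cubes and their unit translates \emph{admissible}. They contain
$\{-L+1,\dots,L-1\}^d$ and satisfy $\Lambda^+\subset\Lambda_L$. The entropy bound
gives, for admissible $\Lambda$ and $K\ge2$,
\begin{equation}\label{UI}
\mu\big(F^\Lambda\one\{F^\Lambda>K\}\big)\le C/\log K .
\end{equation}
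For a function $\Theta$ and a jump $z$ we have
\begin{equation}\label{split}
\nabla\Av\Theta(F^\Lambda)
=\Av\big[\Theta((F\circ\tau_z)^{\Lambda+z})-\Theta(F^{\Lambda+z})\big]
+\Av\big[\Theta(F^{\Lambda+z})-\Theta(F^\Lambda)\big].
\end{equation}
After cancellations, the last average is a linear combination of terms
$\Theta(F^{\Lambda})$, with $\Lambda$ admissible and coefficients of total
absolute value at most $C\lambda$.

\emph{Step 1.} Let $\varphi_K=\Av\min(F^\Lambda,K)$, a local function. We claim
that
\begin{equation}\label{phiK}
\|\nabla\varphi_K\|_{L^2(\M)}\le C_K\lambda .
\end{equation}
We use $|\min(x,K)-\min(x',K)|\le2\sqrt K|\sqrt x-\sqrt{x'}|$. For the jumps, the
claim follows from \eqref{split}, \eqref{tri} and \eqref{hyp}. Updates at
distance more than $N$ do not change $\varphi_K$. For the others, \eqref{bdry1}
gives
\[
\|\nabla\varphi_K\|_y\le C\sqrt K\big(\|\nabla\sqrt F\|_y+\Av b_y(F,\Lambda)\big).
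\]
A given $y$ lies in $\partial\Lambda$ for a fraction at most $C/L$ of the cubes.
By the Cauchy--Schwarz inequality and \eqref{bdry2},
\[
\sum_y\big(\Av b_y(F,\Lambda)\big)^2
\le\frac CL\Av\big[\Ent F^{\Lambda^+}-\Ent F^\Lambda\big]
\le\frac C{L^2}\Ent F^{\Lambda_L},
\]
because the sum over $r$ telescopes. This proves \eqref{phiK}.

\emph{Step 2.} By \eqref{phiK}, every weak limit point of $\varphi_K$ in
$L^2(\mu)$ is shift invariant, hence constant. So
$\mu(\varphi_Kh)-\mu(\varphi_K)\mu(h)\to0$. For local $h$ and large $n$ we have
$\mu(Fh)=\mu(h\Av F^\Lambda)$. By \eqref{UI}, letting $K\to\infty$, we conclude
that $\mu(Fh)-\mu(F)\mu(h)\to0$. Applying this to $he^{-W}$ and $e^{-W}$ proves
(a).

\emph{Step 3.} Fix a local current $\alpha$. Let either $\Theta(x)=\min(x,K)$ and
$K_0=0$, or $\Theta(x)=(x-K)_+$ and $K_0=K$. Put $\hat x=x\one\{x>K_0\}$. In both
cases,
\[
0\le\Theta(x)\le\hat x,\qquad
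|\Theta(x)-\Theta(x')|\le2|\sqrt x-\sqrt{x'}|\,(\hat x+\hat x')^{1/2}.
\]
For large $n$, no update on which $\alpha$ is nonzero has its site in
$\partial\Lambda$. We use \eqref{bdry1} for these updates, and \eqref{split} and
\eqref{tri} for the jumps. The Cauchy--Schwarz inequality and reversal then give
\begin{equation}\label{alphaTheta}
\big|\langle\alpha,\nabla\Av\Theta(F^\Lambda)\rangle\big|
\le C\lambda\sup_{\Lambda\text{ admissible}}
\Big(\int\alpha^2F^\Lambda\one\{F^\Lambda>K_0\}\dd\M\Big)^{1/2},
\end{equation}
with $C$ independent of $\alpha$ and $K$.

By \eqref{phiK} and a diagonal argument, we may assume that
$\lambda^{-1}\nabla\varphi_K$ converges weakly to some $\gamma_K\in\G$ for each
integer $K\ge2$. When $K_0=0$, the integral in \eqref{alphaTheta} equals
$\int\alpha^2F\dd\M$ for large $n$, and this tends to $m\|\alpha\|^2$ by (a).
Since local currents are dense, $\sup_K\|\gamma_K\|<\infty$. Let $\gamma\in\G$ be
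a weak limit point of $\gamma_K$ as $K\to\infty$.

Finally, $\langle\alpha,\nabla F\rangle=-2\nu(F\dv\alpha)$, and $\dv\alpha$ is
local. Hence
$\langle\alpha,\nabla F\rangle=\langle\alpha,\nabla\Av F^\Lambda\rangle$ for
large $n$. By \eqref{alphaTheta} with $K_0=K$ and by \eqref{UI},
\[
\limsup_n\big|\lambda^{-1}\langle\alpha,\nabla F\rangle-\langle\alpha,\gamma_K\rangle\big|
\le C_\alpha(\log K)^{-1/2}.
\]
Letting $K\to\infty$ proves (b).
\end{proof}

\subsection{The limiting equations}

The measures $w_n$, $D_n$ and $J_n$ have bounded total variation. It suffices to
prove Theorem~\ref{seq} along subsequences, so we assume that they converge
weakly on the compact space $[-\infty,\infty]$. Denote the limits by $\bar w$,
$D$ and $J$, and their atoms at $\pm\infty$ by $m_\pm$, $D_\pm$ and $J_\pm$. Let
$w$ be the restriction of $\bar w$ to $\R$. Then $w(\R)+m_-+m_+=1$.

\begin{prop}\label{limit}
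For $\chi\in C_c^\infty(\R)$, a local function $h$ and a local current $\alpha$,
\begin{gather}
\iint\chi hf\dd\nu\dd s\to w(\chi)\,\nu(h),\label{lim1}\\
\int\chi\,\alpha j\dd\bM\to w\big(\chi+\tfrac12\dot\chi\big)\langle\alpha,\theta\rangle,\label{lim2}\\
J(\chi)=\Gamma\,w\big(\chi+\tfrac12\dot\chi\big)=w(\psi\chi).\label{lim3}
\end{gather}
\end{prop}

\begin{proof}
By linearity we may assume $\chi\ge0$. Then \eqref{lim1} follows from
Corollary~\ref{Fchi} and Lemma~\ref{compact}(a).

Substituting $s\mapsto s-\lambda\zeta$ in the term containing $f'$, and expanding
in $\lambda$, gives
\[
\int\chi\,\alpha j\dd\bM
=-\frac{\langle\alpha,\nabla F_\chi\rangle}{2\lambda}
+\int\alpha\zeta\Big(F_\chi+\frac12F_{\dot\chi}\Big)\dd\M+O(\lambda).
\]
Here we used that $\alpha\zeta$ is invariant under reversal. Put
$q=w(\chi+\dot\chi/2)$. By \eqref{lim1} and Lemma~\ref{compact}(b), along a
further subsequence this converges to $\langle\alpha,q\zeta-\gamma/2\rangle$ for
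all local $\alpha$, where $\gamma\in\G$. By \eqref{cons1}, $q\zeta-\gamma/2$ is
orthogonal to $\G$. It is therefore equal to $q\theta$. As the limit does not
depend on the further subsequence, \eqref{lim2} follows.

Taking $\alpha=\zeta$ gives the first equality in \eqref{lim3}. By \eqref{lim1}
with $h=e^W$, we have $\iint\psi\chi f\dd\mu\dd s\to w(\psi\chi)$. So
\eqref{cons2} shows that the distribution
$T(\chi)=\Gamma w(\chi+\dot\chi/2)-w(\psi\chi)$ vanishes on $\dot u$ for all
$u\in C_c^\infty(\R)$. Thus $T$ is a multiple of Lebesgue measure. Since $w$ is
finite, $T(\chi(\cdot/K))$ stays bounded as $K\to\infty$, and hence $T=0$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and the Einstein relation}\label{sec:end}

\subsection{The follower stays with the tracer}

We show that at finite distance from the follower, all the work done by the bias
is dissipated. At infinite distance the dissipation would exceed the work, and
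there is no energy left to pay for it.

\begin{prop}\label{tight}
$m_-=m_+=0$.
\end{prop}

\begin{proof}
\emph{Step 1: finite $s$.} Let $\chi\in C_c^\infty(\R)$ be nonnegative, and let
$\alpha=\zeta+\nabla g$ with $g$ local. Pointwise,
\[
2\,\frac{\psi\alpha}{\Gamma}\,j
\le\lambda^{-2}(\sqrt a-\sqrt{a'})^2+\frac{\psi^2\alpha^2}{\Gamma^2}\,\frac{a+a'}2 .
\]
Integrate against $\chi\dd\bM$ and pass to the limit using
Proposition~\ref{limit}. Since $\langle\alpha,\theta\rangle=\Gamma$, we get
\[
2w(\chi\psi^2)/\Gamma\le D(\chi)+\|\alpha\|^2w(\chi\psi^2)/\Gamma^2 .
\]
Optimizing over $g$ with \eqref{theta}, and letting $\chi\uparrow1$, gives
$D(\R)\ge w(\psi^2)/\Gamma$. By smooth cutoffs, \eqref{lim3} yields
$J(\R)=w(\psi)$ and $w(\psi^2)=\Gamma w(\psi+\dot\psi/2)$. Therefore
\[
D(\R)\ge J(\R)+\tfrac12w(\dot\psi).
\]
On the other hand, $\dot\psi$ has compact support, so \eqref{balance} and
\eqref{lim1} give
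\[
D(\R)+D_-+D_+\le J(\R)+J_-+J_++\tfrac12w(\dot\psi).
\]
It follows that
\begin{equation}\label{lost}
(D_--J_-)+(D_+-J_+)\le0 .
\end{equation}

\emph{Step 2: $s=-\infty$.} Let $\beta$ be a smooth function with values in
$[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $K\ge1$
put $\beta_K=\beta(\cdot/K)$. Apply \eqref{cons2} with
$u(s)=-\int_s^\infty\beta_K^2$. Since $u\le0$, the right side is at most $o(1)$.
By \eqref{psi}, $J(\beta_K^2)\le\frac12c_1\bar w(\beta_K^2)$. Letting $K\to\infty$
gives $J_-\le c_1m_-/2$.

Next, choose a jump $z$ with $\zeta\ge d^{-1/2}$, and let $\|\cdot\|_2$ be the
norm of $L^2(\mathrm ds\otimes\mu)$. By shift invariance,
$\|\beta_K\sqrt{f'}\|_2=\|\beta_K(\cdot-\lambda\zeta)\sqrt f\|_2$. The triangle
inequality then gives
\[
\big\|\beta_K(\sqrt a-\sqrt{a'})\big\|_2
\ge2\sinh(\lambda\zeta/2)\,\|\beta_K\sqrt f\|_2-C\lambda/K .
\]
Using (ii) and \eqref{consts}, we obtain
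$D_n(\beta_K^2)^{1/2}\ge(c_1w_n(\beta_K^2))^{1/2}-C/K$. Hence $D_-\ge c_1m_-$, and
\begin{equation}\label{minus}
D_--J_-\ge c_1m_-/2 .
\end{equation}

\emph{Step 3: $s=+\infty$.} Now use $\chi(s)=\beta_K(-s)^2$ and
$u(s)=\int_{-\infty}^s\chi\ge0$ in \eqref{cons2}. With \eqref{psi}, this gives
$J_+\ge2C_1m_+$. Since $\sum_zc_z\zeta^2\le2\kappa=C_1$, inequality \eqref{CS}
gives $J_+^2\le C_1m_+D_+$. If $m_+=0$, then $J_+=0$. If $m_+>0$, then
$D_+\ge2J_+$. In both cases,
\begin{equation}\label{plus}
D_+-J_+\ge2C_1m_+ .
\end{equation}
The proposition follows from \eqref{lost}, \eqref{minus} and \eqref{plus}.
\end{proof}

\subsection{Proof of Theorem~\ref{seq}}

Let $\chi_K=\chi(\cdot/K)$, where $\chi\in C_c^\infty(\R)$ takes values in $[0,1]$
and equals $1$ near the origin. By Proposition~\ref{tight}, as $K\to\infty$,
\[
\bar w(1-\chi_K)\to0,\qquad w(\chi_K+\dot\chi_K/2)\to1 .
\]
By \eqref{CS} and Lemma~\ref{energy},
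\[
\limsup_n\int(1-\chi_K)|\alpha j|\dd\bM\le C\,\bar w(1-\chi_K)^{1/2}.
\]
Together with \eqref{lim2}, this shows that
$\int\alpha j\dd\bM\to\langle\alpha,\theta\rangle$. The first assertion now
follows from Lemma~\ref{stat}(a). In the same way, \eqref{lim1} gives
$\iint hf\dd\nu\dd s\to\nu(h)$. This is the second assertion, since
$f-\bar f$ has mass $1/t$. \qed

\subsection{Proof of Theorem~\ref{main}}

Suppose that the theorem fails for some $\eps>0$. Then there are
$\lambda_n\downarrow0$ and $t_n\ge\lambda_n^{-3}$ for which the probability in
question exceeds $\exp(-\lambda_n^2t_n/n)$. Pass to a subsequence, and change the
sign of $\alpha$ or $h$ if necessary. We may then assume that one of the two
sequences of events
\[
\Big\{\frac{A_{t_n}(\alpha)}{\lambda_nt_n}>\langle\alpha,\theta\rangle+\eps\Big\},
\qquad
\Big\{\frac1{t_n}\int_0^{t_n}h(\eta_v)\dd v>\nu(h)+\eps\Big\},
\]
which we call $E_n$, satisfies
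$-\log\PP_{\lambda_n}(E_n)=o(\lambda_n^2t_n)$.

Build the full and the $N$-truncated process from the same Poisson clocks. By
(i), discrepancies between them spread at finite speed. So, for fixed $n$, the
probability that they differ before time $t_n$ at a site or move relevant to
$\alpha$ or $h$ tends to zero as $N\to\infty$. We can thus choose
$N_n\ge5/\lambda_n$ such that $\PP^n(E_n)\ge\frac12\PP_{\lambda_n}(E_n)$. The
conclusion of Theorem~\ref{seq} contradicts the definition of $E_n$. \qed

\subsection{Proofs of Theorem~\ref{ER} and Corollary~\ref{steady}}

Apply Theorem~\ref{main} to $\alpha=e_i\cdot z$ for the coordinate vectors $e_i$.
By \eqref{theta} this gives \eqref{ERbound}, after decreasing $\delta$ and
$\lambda_0$. The Borel--Cantelli lemma gives \eqref{ERas} along integer times.
Since the number of jumps in a unit time interval is dominated by a Poisson
variable, \eqref{ERas} holds along all times.

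The first statement of Corollary~\ref{steady} is immediate from
Theorem~\ref{main}. For the second, $A_t(\alpha)/t$ is bounded in $L^2$ uniformly
in $t\ge1$, so Theorem~\ref{main} implies
\[
\lim_{\lambda\to0}\limsup_{t\to\infty}
\big|\EE_\lambda A_t(\alpha)/(\lambda t)-\langle\alpha,\theta\rangle\big|=0 .
\]
Expanding the rates, we have
\[
\EE_\lambda A_t(\alpha)/t=Q_{\lambda,t}(\dv\alpha)+\lambda Q_{\lambda,t}h_1+O(\lambda^2),
\]
where $h_1=\sum_zc_z\zeta\alpha$ is local and
$\nu(h_1)=\langle\alpha,\zeta\rangle$. It remains to apply the first statement to
$h_1$. \qed

\section{Proof of the a-priori estimates}\label{sec:proofs}

We use two standard facts. First, since the interaction is bounded, each
configuration of the spins in a set of bounded size has conditional probability
at least $c$, given any information outside that set. Second, by (iv), the Gibbs
measure in any subset of $\Z^d$ with given boundary spins is unique and is the
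limit of finite-volume ones. Hence the bound in (iv) also holds for infinite
$\Lambda$, and it may be summed over any set of modified boundary spins.

\subsection{Proof of Lemma~\ref{bdry}}

If $(y+B)\cap U=\emptyset$, the updates at $y$ do not change $F^U$ and
\eqref{bdry1} is trivial; we set $b_y=0$. Otherwise, let $\F_{U,y}$ be generated
by $\F_U$ and the spins in $y+2B$, and put
\[
F^{U,y}=\mu(F\mid\F_{U,y}),\qquad
b_y=\big\|\sqrt{F^{U,y}}-\sqrt{F^U}\big\|_{L^2(\mu)} .
\]
Clearly $b_y=0$ if $y+2B\subset U$. The rate $k_y(\cdot,\xi)$ is
$\F_{U,y}$-measurable, because the marks in $y+B$ are within distance $2R$ of
$U$. By the Markov property of $\mu$, the conditional law of the remaining
coordinates given $\F_{U,y}$ does not depend on the spins in $y+B$. Thus
$F^{U,y}(\eta^{y,\xi})$ is the conditional expectation of $F(\eta^{y,\xi})$ given
$\F_{U,y}$. Since $W$ is bounded, \eqref{tri} gives
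$\|\nabla\sqrt{F^{U,y}}\|_y\le C\|\nabla\sqrt F\|_y$.

Under the restriction of $\M$ to the updates at $y$, the marginal of $\eta$ is
bounded by $C\mu$. By (iii), so is that of $\eta'$. The triangle inequality
therefore gives
\[
\|\nabla\sqrt{F^U}\|_y\le C\big(\|\nabla\sqrt F\|_y+b_y\big).
\]
In the weighted norm in \eqref{bdry1}, bound $e^{-W}$ by a constant and condition
on $\F_{U,y}$. This replaces $F/F^U$ by $F^{U,y}/F^U$, which is at most $C$ by
the first fact above. This proves \eqref{bdry1}.

For \eqref{bdry2}, fix a realization of $\F_U$. Let $P$ be the conditional law
under $\mu$, and let $\tilde P=(F^{U^+}/F^U)P$. For $y\in\partial U$, let $P_y$
and $\tilde P_y$ be the laws of the spins in $(y+2B)\setminus U$, which is a
subset of $U^+$. Let $v_y=\tilde P(A_y)-P(A_y)$ be their total variation
distance, attained on the event $A_y$. All atoms of $P_y$ have mass at least $c$,
so
\[
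\sum_\xi\Big(\sqrt{\tilde P_y(\xi)}-\sqrt{P_y(\xi)}\Big)^2\le Cv_y^2 .
\]
Multiplying the left side by $F^U$ and integrating against $\mu$ gives $b_y^2$.
The same operation turns the relative entropy $H(\tilde P\,|\,P)$ into
$\Ent F^{U^+}-\Ent F^U$. So it is enough to show that
$\sum_{y\in Y}v_y^2\le CH(\tilde P\,|\,P)$ for each finite $Y\subset\partial U$.

Let $Z=\sum_{y\in Y}v_y(\one_{A_y}-P(A_y))$ and $V=\sum_{y\in Y}v_y^2$. Reveal the
finitely many spins on which $Z$ depends one at a time. By (iv), the martingale
increment of $Z$ at the site $x$ is bounded by $C\sum_{y\in Y}v_ye^{-c|x-y|}$. By
Young's convolution inequality, the squares of these bounds sum to at most $CV$.
The Azuma--Hoeffding bound gives $\log P(e^{uZ})\le Cu^2V$ for $u>0$. By the
entropy inequality,
\[
uV=u\tilde P(Z)\le H(\tilde P\,|\,P)+Cu^2V .
\]
Taking $u=1/(2C)$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{cube}}

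Write the conditional probability of a spin configuration in $\Lambda_L$, given
the spins in $U_0$, as a product of $|\Lambda_L|$ successive one-site conditional
probabilities. Each factor is at least $c$. By (iv), an arbitrary change of the
spins in $U_0$ alters it by at most $Ce^{-cL}$. For large $L$, the product
therefore changes by a factor of at most $2$. Also, for $L>4R$, the marks
entering $\F_{\Lambda_L}$ and $\F_{U_0}$ are independent. With $m=\mu(F)$, we
obtain $\mu(F^{\Lambda_L}F^{U_0})\le2m^2$.

Since $F^{\Lambda_L}F^{U_0}$ is $\F_{U_1}$-measurable, Jensen's inequality for
the probability measure $m^{-1}F\mu$ gives
\begin{align*}
\Ent F^{\Lambda_L}-\Ent F^{U_1}+\Ent F^{U_0}
&=\mu\Big(F\log\frac{F^{\Lambda_L}F^{U_0}}{mF^{U_1}}\Big)\\
&\le m\log\frac{\mu(F^{\Lambda_L}F^{U_0})}{m^2}\le m\log2 .
\end{align*}
\qed

\end{document}
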